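\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{remark}{\bf Remark}

\title{On the thresholds of multi-overlap gaps in Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy above which the Ising mixed even $p$-spin model starts to forbid ultrametric patterns of configurations with $k$ levels. The case $k=1$ is the symmetric multi-overlap gap property. We show that this threshold is the infimum of the zero temperature Parisi functional over order parameters that are nondecreasing except for at most $k$ downward jumps. We then prove that it is attained exactly with a finite number of replicas, a phenomenon recently predicted for the binary perceptron. Finally, whenever the algorithmic threshold lies below the maximum energy, the thresholds decrease strictly in $k$, so that no finite number of levels reaches the algorithmic threshold.
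\end{abstract}

\section{Introduction and main results}

This paper is about the finite patterns that can be found in the superlevel sets of a random function on the hypercube. At which height do cliques of equidistant points begin to be forbidden? Does one keep gaining by taking larger cliques? How much more is gained by taking cliques of cliques?

The absence of such a pattern is called an overlap gap property (OGP). It was introduced for pairs by Gamarnik-Sudan \cite{GS} and for cliques by Rahman-Vir\'ag \cite{RV}, and it is a main tool for proving that stable algorithms fail. For spin glasses, Chen-Gamarnik-Panchenko-Rahman \cite{CGPR} showed that pairs give an obstruction strictly below the maximum energy. Huang-Sellke \cite{HS} showed that ultrametric trees give the optimal obstruction for Lipschitz algorithms, in the limit of infinitely many levels. Between these extremes, the onset of the OGP in the Ising model has, to our knowledge, been located only for cliques in the limit $p\to\infty$ \cite{GJK,Kiz}. We locate it for a fixed model and any number of levels.

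We now define the model. For $x,y\in\mathbb{R}^N$, write $R(x,y)=N^{-1}\sum_ix_iy_i$ and $\|x\|^2=R(x,x)$. Let
$$
H_N(x)=\sum_{p\in2\mathbb{N}}\frac{c_p^{1/2}}{N^{(p-1)/2}}\sum_{i_1,\ldots,i_p\leq N}g_{i_1,\ldots,i_p}x_{i_1}\cdots x_{i_p},
$$
where the $g$'s are independent standard Gaussians. Thus $\e H_N(x)H_N(y)=N\xi(R(x,y))$ for $\xi(s)=\sum_pc_ps^p$. Throughout, $c_p\geq0$, only finitely many $c_p$ are nonzero, and $c_p>0$ for some $p\geq4$. The configuration space is $\Sigma_N=\{-1,1\}^N$.

For a bounded function $\gamma$ on $[0,1)$, let $\Phi=\Phi_\gamma$ solve
\begin{align}\label{pde}
\partial_t\Phi+\frac{\xi''(t)}{2}\bigl(\Phi_{xx}+\gamma(t)\Phi_x^2\bigr)=0,\qquad\Phi(1,x)=|x|,
\end{align}
and define the Parisi functional
$$
\cP(\gamma)=\Phi_\gamma(0,0)-\frac12\int_0^1t\xi''(t)\gamma(t)dt.
$$
For $k\geq0$, let $\cU_k$ be the set of bounded right-continuous $\gamma\geq0$ such that $[0,1)$ can be cut into at most $k+1$ intervals on each of which $\gamma$ is nondecreasing. A point $q$ with $\gamma(q-)>\gamma(q)$ is called a {\it drop}. Set
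$$
P_k=\inf_{\gamma\in\cU_k}\cP(\gamma).
$$
By Auffinger-Chen \cite{AC17}, $P_0$ equals $\OPT:=\lim_N\max_{\Sigma_N}H_N/N$. The infimum of $\cP$ over all bounded $\gamma\geq0$ is the algorithmic threshold $\ALG$ of El Alaoui-Montanari-Sellke \cite{EMS} and Huang-Sellke \cite{HS}. (These papers allow unbounded $\gamma$, which gives the same infima by the $L^1$ continuity of $\cP$.) Since step functions are dense, $P_k\downarrow\ALG$.

\subsection{The threshold for $k$ levels}

Let $k\geq1$, $m\geq2$, $\varepsilon>0$, and let $\mathbf{q}=(q_1,\ldots,q_k)$ satisfy $0=q_0<q_1<\cdots<q_k<q_{k+1}=1$. An {\it $(m,\mathbf{q},\varepsilon)$-tree} is a family $(\sigma^\alpha)_{\alpha\in[m]^k}$ in $\Sigma_N$ such that
$$
|R(\sigma^\alpha,\sigma^{\alpha'})-q_j|\leq\varepsilon\quad\mbox{whenever $\alpha$ and $\alpha'$ first differ in coordinate $j$}.
$$
For $k=1$ this is a clique of $m$ nearly equidistant configurations. Every finite ultrametric pattern with $k$ overlap values in $(0,1)$ is part of such a tree. Denote by $\p_N(E;m,\mathbf{q},\varepsilon)$ the probability that some $(m,\mathbf{q},\varepsilon)$-tree satisfies $H_N(\sigma^\alpha)\geq NE$ for all $\alpha$. The OGP threshold is
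$$
E_{k,m}=\inf\bigl\{E:\ \p_N(E;m,\mathbf{q},\varepsilon)\to0\mbox{ for some $\mathbf{q}$ and $\varepsilon$}\bigr\}.
$$
It is nonincreasing in $k$ and $m$, and $E_{1,m}$ is the threshold of the symmetric $m$-OGP. Our first result says that below $P_k$ no pattern with $k$ levels is missing.

\begin{theorem}[Existence of trees]\label{thm1}
Let $k\geq1$ and $E<P_k$. For any $m,\mathbf{q},\varepsilon$, there exists $K>0$ such that for all $N\geq1$,
$$
\p_N(E;m,\mathbf{q},\varepsilon)\geq1-Ke^{-N/K}.
$$
\end{theorem}

The second result is the converse. Its main feature is that $m$ does not have to grow as $E$ approaches $P_k$.

\begin{theorem}[Saturation at finite $m$]\label{thm2}
For every $k\geq1$ there is $m_k=m_k(\xi)<\infty$ with the following property. For any $m\geq m_k$ and $E>P_k$, there exist $\mathbf{q},\varepsilon,K$ such that for all $N\geq1$,
$$
\p_N(E;m,\mathbf{q},\varepsilon)\leq Ke^{-N/K}.
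$$
Consequently, $E_{k,m}=P_k$ for all $m\geq m_k$.
\end{theorem}

\begin{remark}\rm
Using the replica method, Malatesta-Perrupato \cite{MP} predicted that the $m$-OGP threshold of the symmetric binary perceptron reaches its large $m$ limit at a finite $m$. Their mechanism, called locking, produces an effective clique size that need not be an integer. They asked whether this is a general feature of random optimization problems. Theorem \ref{thm2} establishes the saturation for spin glasses, with any number of levels. In our proof the effective clique size is the ratio $\gamma(q-)/\gamma(q)$ at a drop. Also for the perceptron, Stojnic \cite{Sto} conjectured a correspondence between ultrametric OGP thresholds and a replica-type variational scheme. The identity $E_{k,m}=P_k$ is a correspondence of this kind. We make no claim about the perceptron itself, and for $m<m_k$ we only show that $E_{k,m}\geq P_k$.
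\end{remark}

\subsection{The hierarchy of thresholds}

In contrast to the number of branches, the number of levels never saturates unless there is no gap at all.

\begin{theorem}[Strict hierarchy]\label{thm3}
If $\ALG<\OPT$, then
$$
\OPT=P_0>P_1>P_2>\cdots>\ALG.
$$
\end{theorem}

The assumption holds for every pure model $\xi(s)=s^p$ with $p\geq4$ even, see \cite{CGPR,HS}. In these models, cliques of any size stop strictly short of the algorithmic threshold, and every additional level gives a strictly better obstruction.

\begin{remark}\rm
For spherical models, Huang-Sellke \cite[Section 7]{HS} proved that trees containing no deep binary subtree cannot reach $\ALG$ when $\ALG<\OPT$. Their class of trees is larger than ours, but their result does not identify the thresholds and does not cover Ising spins.
\end{remark}

\subsection{Ideas of the proof}

The Guerra-Talagrand replica symmetry breaking (RSB) bound for coupled copies allows the order parameter to drop at each constrained overlap. For two spherical replicas at zero temperature it may drop by a factor $2$, see Auffinger-Chen \cite{AC18}. For trees it may drop by a factor $m$, see \cite{HS}. This known bound gives $\inf_mE_{k,m}\leq P_k$. Our work lies in the matching lower bound and in bounding the optimal ratios.

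For the lower bound, we minimize $\cP$ over order parameters with values in $[-M,M]$. Large values of either sign act as Lagrange multipliers for the overlap constraints, and the optimality conditions yield a martingale that describes the coordinates along a branch of the tree. Negative values could make the minimum smaller than $P_k$. We show that they disappear once the positions of the drops are optimized as well. The tree is then grown one level at a time. Here we use martingale forms of the Parisi functional as in \cite{AC15,EMS,Mou}, Chatterjee's passage from chaos to multiple peaks \cite{Cha}, and Subag's uniform concentration \cite{Sub}. The last was brought to Ising spins in \cite{CPS} and used to grow spherical trees in \cite{HS2}.

For Theorem \ref{thm2}, we must prevent the minimizer from forming a spike just before a drop, or from vanishing just after it, as $M\to\infty$. Both are excluded by stability inequalities of de Almeida-Thouless type. The resulting compactness also gives Theorem \ref{thm3}.

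\section{Parisi's formula and the RSB bound}

This section collects known tools in the form that we need. We often use the following consequence of the standard bound on the norm of a Gaussian tensor. With probability at least $1-Ke^{-N/K}$,
\begin{align}\label{lip}
|H_N(x)-H_N(y)|\leq CN\|x-y\|\quad\mbox{for all }\|x\|,\|y\|\leq2.
\end{align}
The expected Lipschitz constant is also at most $CN$, and the same holds for any polynomial mixture.

\subsection{The Parisi functional}

We allow $\gamma$ to be any bounded measurable function, of either sign. For step functions, \eqref{pde} is solved by the Cole-Hopf transformation, and the general solution is obtained by approximating $\gamma$ in $L^1$. The function $\Phi(t,\cdot)$ is even, $1$-Lipschitz and convex. Convexity is preserved by H\"older's inequality where $\gamma>0$ and by Pr\'ekopa's theorem where $\gamma<0$. The usual regularity estimates \cite{JT,EMS} follow from Duhamel's formula and do not depend on the sign of $\gamma$:
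\begin{itemize}
\item[(R)] If $t_0\leq t_1<t_2\leq1$ and $|\gamma|\leq L$ on $[t_0,t_2)$, then each $x$-derivative of $\Phi$ of positive order is bounded on $[t_0,t_1]\times\mathbb{R}$ in terms of its order, $\xi$, $L$ and $t_2-t_1$ only.
\end{itemize}
Let $(B_t)_{t\geq0}$ be a Brownian motion with filtration $(\cF_t)$, and let
$$
dX_t=\xi''\gamma\,\Phi_x(t,X_t)dt+\sqrt{\xi''}dB_t,\qquad X_0=0.
$$
Write $a_t,u_t,v_t$ for $\Phi_x,\Phi_{xx},\Phi_{xxx}$ evaluated at $(t,X_t)$. By It\^o's formula,
\begin{align}\label{ito}
da_t=\sqrt{\xi''}u_tdB_t,\qquad du_t=-\xi''\gamma u_t^2dt+\sqrt{\xi''}v_tdB_t.
\end{align}
By Girsanov's theorem $X_t$ has a positive density for $t>0$. Hence $a_1=\mathrm{sign}(X_1)\in\{-1,1\}$, and $\e u_t^2>0$ for $0<t<1$. Define
$$
h(t)=\e a_t^2-t.
$$
This function is continuous on $[0,1]$ with $h(0)=h(1)=0$. On $[0,1)$,
\begin{align}\label{hder}
h'=\xi''\e u_t^2-1,\qquad h''=\xi'''\e u_t^2+(\xi'')^2\bigl(\e v_t^2-2\gamma\e u_t^3\bigr),
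\end{align}
where $h'$ is locally Lipschitz and the second identity holds almost everywhere. For a martingale $b$ with $|b|\leq1$, set
$$
\cE(b)=\e\, b_1\int_0^1\sqrt{\xi''}dB\leq\sqrt{\xi'(1)}.
$$

\begin{lemma}\label{lem1}
\begin{itemize}
\item[$(i)$] If $\gamma\geq0$, then for every such $b$,
$$
\cP(\gamma)\geq\cE(b)+\frac12\int_0^1\xi''\gamma\,(\e b_t^2-t)dt.
$$
For $b=a$ equality holds, whatever the sign of $\gamma$.
\item[$(ii)$] $\Phi_\gamma$ is nondecreasing in $\gamma$, and $\Phi_\gamma$ and $\cP(\gamma)$ are Lipschitz in $\gamma\in L^1$. If $\tilde\gamma\to\gamma$ in $L^1$ and $\tilde\gamma$ stays bounded, then
\begin{align}\label{var}
\cP(\tilde\gamma)-\cP(\gamma)=\frac12\int_0^1\xi''(\tilde\gamma-\gamma)h\,dt+o(\|\tilde\gamma-\gamma\|_1).
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $dW_t=\xi''\gamma b_tdt+\sqrt{\xi''}dB_t$ with $W_0=0$. The drift of $\Phi(t,W_t)$ is $\xi''\gamma(b_t\Phi_x-\Phi_x^2/2)\leq\xi''\gamma b_t^2/2$. Also, $\e|W_1|\geq\e b_1W_1=\cE(b)+\int_0^1\xi''\gamma\e b_t^2dt$. Both inequalities are equalities for $b=a$.

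$(ii)$ Let $\tilde\Phi=\Phi_{\tilde\gamma}$, and let $\tilde X$ have drift $\xi''\tilde\gamma(\tilde\Phi_x+\Phi_x)/2$ and the same noise as $X$. Subtracting the two equations gives
\begin{align}\label{diff}
(\tilde\Phi-\Phi)(s,x)=\frac12\int_s^1\xi''(\tilde\gamma-\gamma)\,\e\bigl[\Phi_x(t,\tilde X_t)^2\,\big|\,\tilde X_s=x\bigr]dt.
\end{align}
This proves the first two claims. By convexity, $\tilde\Phi_x\to\Phi_x$ pointwise for $t<1$. Girsanov's theorem then shows that the law of $\tilde X$ tends to that of $X$ in total variation, and \eqref{var} follows.
\end{proof}

Taking $b\equiv1$ in $(i)$ gives, for $\gamma\geq0$,
\begin{align}\label{coer}
\cP(\gamma)\geq\frac12\int_0^1(1-t)\xi''(t)\gamma(t)dt\geq0.
\end{align}

\subsection{RSB bound for trees}

The following bound is essentially contained in \cite{HS}. We include the short computation in order to show how $m$ enters.

\begin{proposition}\label{RSB}
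Let $\gamma\in\cU_k$ be nondecreasing on each $[q_j,q_{j+1})$, and assume that $\gamma(q_j-)\leq m\gamma(q_j)$ for $1\leq j\leq k$. If $E>\cP(\gamma)$, then there exist $\varepsilon,K>0$ such that $\p_N(E;m,\mathbf{q},\varepsilon)\leq Ke^{-N/K}$ for all $N$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem1}$(ii)$ we may assume that $\gamma$ is a step function. We recall Guerra's bound for coupled copies of an even model \cite{Pan}. Let $Q$ be an overlap matrix. Let $\pi$ be a piecewise linear matrix path from $\pi(0)=0$ to $\pi(1)=Q$ with positive semidefinite increments, and let $\zeta:[0,1]\to[0,1]$ be a nondecreasing step function. Put $A_{\alpha\alpha'}=\frac{d}{dt}\xi'(\pi_{\alpha\alpha'})$. Then
\begin{align}\label{guerra}
\lim_{\varepsilon\downarrow0}\limsup_{N\to\infty}\frac1N\e\log\sum\exp\beta\sum_\alpha H_N(\sigma^\alpha)\leq\Theta(0,0)-\frac{\beta^2}{2}\int_0^1\zeta\sum_{\alpha,\alpha'}\pi_{\alpha\alpha'}A_{\alpha\alpha'}dt.
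\end{align}
Here the outer sum is over families whose overlaps are within $\varepsilon$ of $Q$, and
$$
\partial_t\Theta+\frac{\beta^2}{2}\sum_{\alpha,\alpha'}A_{\alpha\alpha'}\bigl(\partial_\alpha\partial_{\alpha'}\Theta+\zeta\,\partial_\alpha\Theta\,\partial_{\alpha'}\Theta\bigr)=0,\qquad\Theta(1,z)=\sum_\alpha\log2\cosh z_\alpha.
$$

Let $Q$ be the overlap matrix of the tree. Take $\pi_{\alpha\alpha'}(t)=\min(t,Q_{\alpha\alpha'})$ and $\zeta=\gamma/(\beta m^{k-j})$ on $[q_j,q_{j+1})$. Our assumption says precisely that $\zeta$ is nondecreasing, and $\zeta\leq1$ for large $\beta$. On $(q_j,q_{j+1})$, the matrix $A$ is block diagonal, with blocks of size $m^{k-j}$ whose entries all equal $\xi''(t)$. By backward induction on $j$, for $z$ constant on these blocks,
$$
\Theta(t,\beta z)=\beta\sum_\alpha\Phi^\beta(t,z_\alpha),
$$
where $\Phi^\beta$ solves \eqref{pde} with terminal condition $\beta^{-1}\log2\cosh\beta x$. Hence the right-hand side of \eqref{guerra} is at most $m^k(\beta\cP(\gamma)+\log2)$. Letting $\beta\to\infty$, we see that the expected maximum over trees of $(Nm^k)^{-1}\sum_\alpha H_N(\sigma^\alpha)$ is asymptotically at most $\cP(\gamma)$ as $\varepsilon\downarrow0$. Gaussian concentration finishes the proof.
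\end{proof}

\subsection{Parisi's formula with site types}

Let $\kappa$ be a convex polynomial with nonnegative coefficients and $\kappa(0)=\kappa'(0)=0$. Let $J_N$ be the centered Gaussian field with covariance $N\kappa(R(y,y'))$. Let $Z$ be a finitely valued random variable whose probabilities are multiples of $1/D$. For $N\in D\mathbb{N}$, let $x\in\mathbb{R}^N$ have the law of $Z$ as its empirical law. Attach to each value $z$ a finite set $\mathcal{A}_z\subset\mathbb{R}$ and a function $V(z,\cdot)$ on it. Define
\begin{align}\label{FN}
F_N(V)=\frac1N\e\log\sum_{y\in\prod_i\mathcal{A}_{x_i}}\exp\Bigl(\beta J_N(y)-\frac{N\beta^2}{2}\kappa(\|y\|^2)+\sum_iV(x_i,y_i)\Bigr).
\end{align}

\begin{theorem}[Parisi's formula, Chen-Mourrat \cite{CM}]\label{PF}
As $N\to\infty$, $F_N(V)$ converges to
\begin{align}\label{PF1}
F(V)=\inf_{T,\zeta}\Bigl(\e\Psi_Z(0,0)+\frac{\beta^2}{2}\int_0^Tt\kappa''(t)(1-\zeta(t))dt\Bigr).
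\end{align}
The infimum is over $T\geq1$ and nondecreasing $\zeta:[0,T]\to[0,1]$, and
$$
\partial_t\Psi_z+\frac{\kappa''}{2}\bigl(\partial_w^2\Psi_z+\zeta(\partial_w\Psi_z)^2\bigr)=0,\qquad\Psi_z(T,w)=\log\sum_{y\in\mathcal{A}_z}e^{\beta wy-\beta^2\kappa'(T)y^2/2+V(z,y)}.
$$
\end{theorem}

To read this from \cite{CM}, group the sites into $N/D$ blocks with the same list of types. This gives a vector spin model with a product prior on $\mathbb{R}^D$ and the convex covariance function $Q\mapsto D\kappa(\mathrm{tr}\,Q/D)$. By \cite[Theorems 1.1 and 1.2]{CM}, the limit is an infimum over matrix paths, and it suffices to use paths whose values are gradients of the covariance function. These gradients are multiples of the identity, so the $D$ coordinates decouple and \eqref{PF1} results. Enlarging $T$, with $\zeta=1$ on the added interval, does not change the functional.

We note that $F$ is differentiable in $V$. Indeed, in the Ruelle cascade representation of $\Psi_z(0,0)$, the Hessian in $V$ is an averaged covariance matrix of indicator functions. It is therefore bounded uniformly in $T$ and $\zeta$. So $F$ is semiconcave, and it is also convex as the limit of $F_N$.

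\section{A truncated variational problem}

For $M\geq1$, define $\mathcal{V}_k^M$ in the same way as $\cU_k$, but with the condition $\gamma\geq0$ replaced by $|\gamma|\leq M$. By Helly's theorem this set is compact in $L^1$, so $\cP$ has a minimizer $\gamma_M$ on it.

The drops of $\gamma_M$ cut $[0,1)$ into at most $k+1$ intervals, which we call {\it pieces}. For a piece $[l,r)$, let $\rho$ be the measure of total mass $2M$ on $[l,r]$ with $\rho([l,t])=\gamma_M(t)+M$ for $t<r$. Let $S$ be its support.

\begin{proposition}\label{opt}
Let $h$ correspond to $\gamma_M$. For every piece $[l,r)$, the following hold.
\begin{itemize}
\item[$(i)$] $h(l)=h(r)=0$.
\item[$(ii)$] Every point of $S$ minimizes $G(t):=\int_t^r\xi''h$ over $[l,r]$. Moreover, $h=0$ on $S$ and $h'\leq0$ on $S\setminus\{1\}$.
\item[$(iii)$] $\gamma_M\geq0$ on $[l,r)$. In particular, $l\in S$.
\end{itemize}
Consequently, $\gamma_M\in\cU_k$ and $\cP(\gamma_M)\downarrow P_k$ as $M\to\infty$.
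\end{proposition}

\begin{proof}
$(i)$ We know that $h(0)=h(1)=0$. Let $q$ be a drop. We stay in $\mathcal{V}_k^M$ if we replace $\gamma_M$ by $\gamma_M(q-)$ on $[q,q+\delta)$, or by $\gamma_M(q)$ on $[q-\delta,q)$. By \eqref{var}, these two moves change $\cP$ by
$$
\pm\frac\delta2\bigl(\gamma_M(q-)-\gamma_M(q)\bigr)\xi''(q)h(q)+o(\delta).
$$
Thus $h(q)=0$.

$(ii)$ Replace $\rho$ by $(1-\theta)\rho+2M\theta\delta_t$ and let $\theta\downarrow0$. Then \eqref{var} gives $2MG(t)\geq\int Gd\rho$ for all $t\in[l,r]$, which is the first claim. Hence $h=0$ at the points of $S\cap(l,r)$, and $(i)$ covers the endpoints. If $h'(s)>0$ for some $s\in S\setminus\{1\}$, then $s$ would be a strict local maximum of $G$ on $[l,r]$, which is impossible.

$(iii)$ Suppose that $\gamma_M(l)<0$ and let $s=\sup\{t\in[l,r):\gamma_M(t)<0\}>l$. Then $s\in S$: if $s<r$, then $\gamma_M$ is not constant near $s$, and if $s=r$, then $\rho(\{r\})\geq M$. By \eqref{hder}, $h$ is strictly convex on $(l,s)$. Since $h(l)=h(s)=0$, it is negative there. So $G(l)<G(s)$, contradicting $(ii)$.
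\end{proof}

Now fix an arbitrary $\mathbf{q}$. The next lemma provides the martingale along which the tree will be grown.

\begin{lemma}\label{mart}
For any $\eta>0$ there is an $(\cF_t)$-martingale $a$ with $a_0=0$, $|a_1|=1$ and $\cE(a)\geq P_k$ such that $h(t)=\e a_t^2-t$ satisfies
\begin{align}\label{adm}
|h(q_j)|\leq\eta,\qquad\int_t^{q_{j+1}}\xi''h\geq-\eta
\end{align}
for all $0\leq j\leq k$ and $t\in[q_j,q_{j+1}]$.
\end{lemma}

\begin{proof}
Let $\gamma$ minimize $\cP$ over the compact convex set of members of $\mathcal{V}_k^M$ that are nondecreasing on each $[q_j,q_{j+1})$. Let $a$ be its martingale. By Proposition \ref{opt}, $\cP(\gamma)\geq P_k\geq0$. By Lemma \ref{lem1}, every $\tilde\gamma$ in this set satisfies
$$
\int_0^1\xi''\tilde\gamma h\geq\int_0^1\xi''\gamma h=2\bigl(\cP(\gamma)-\cE(a)\bigr)\geq-2\sqrt{\xi'(1)}.
$$
The choice $\tilde\gamma=0$ gives $\cE(a)\geq\cP(\gamma)\geq P_k$. The choices $M1_{[t,q_{j+1})}$ and $-M1_{[q_j,t)}$ give
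$$
\int_t^{q_{j+1}}\xi''h\geq-\frac CM,\qquad\int_{q_j}^t\xi''h\leq\frac CM.
$$
For $1\leq j\leq k$, apply these on $[q_j-\delta,q_j]$ and $[q_j,q_j+\delta]$ respectively. Since $h(t)+t$ is nondecreasing, we obtain $|h(q_j)|\leq\delta+C/(M\delta)$, with $C$ depending on $\xi$ and $\mathbf{q}$. Take $\delta=M^{-1/2}$ and $M$ large.
\end{proof}

\section{Construction of trees}

In this section we prove Theorem \ref{thm1}. Fix $\mathbf{q}$, a small $\eta>0$, and the martingale $a$ of Lemma \ref{mart}. The constants $C$ do not depend on $\eta$. Write $\cE(a)=\sum_{j=0}^k\cE_j$, where
$$
\cE_j=\e\,(a_{q_{j+1}}-a_{q_j})\int_{q_j}^{q_{j+1}}\sqrt{\xi''}dB.
$$
Choose $\cF_{q_j}$-measurable random variables $Z_j\in[-1,1]$, each taking at most $C/\eta$ values, with
$$
Z_0=0,\qquad|Z_{k+1}|=1,\qquad\|Z_j-a_{q_j}\|_{L^2}\leq\eta.
$$
After changing them successively on events of small probability, we may assume that their joint probabilities are multiples of $1/D$ for some integer $D$. For now let $N\in D\mathbb{N}$.

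\subsection{Growing one level}

Fix $0\leq j\leq k$. Let $\mathcal{X}_j$ be the set of $x\in\mathbb{R}^N$ whose empirical law is the law of $Z_j$. For $x\in\mathcal{X}_j$, define
$$
\bar x_i=\e[Z_{j+1}|Z_j=x_i],\qquad Y=Z_{j+1}-\e[Z_{j+1}|Z_j].
$$
Let $\nu$ be the law of $(Z_j,Y)$, and let $\cY=\cY(x)$ be the set of $y$ such that the pairs $(x_i,y_i)$ have empirical law $\nu$. For $y\in\cY$ we have $\bar x+y\in\mathcal{X}_{j+1}$ and $\|y\|\leq1$. Also, $y$ sums to zero on each level set of $x$, so $R(\bar x,y)=0$. The number $\bar q=\|\bar x\|^2$ does not depend on $x$. The martingale property and \eqref{adm} give
\begin{align}\label{approx}
\|\bar x-x\|\leq2\eta,\qquad\|Y-(a_{q_{j+1}}-a_{q_j})\|_{L^2}\leq4\eta,\qquad|\bar q-q_j|\leq C\eta.
\end{align}

On $\cY$, the field $H_N(\bar x+y)-H_N(\bar x)$ has covariance $N(\xi(\bar q+R(y,y'))-\xi(\bar q))$. In law, it is therefore the sum of a centered linear field and an independent field $J_N$ with mixture
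$$
\kappa(s)=\xi(\bar q+s)-\xi(\bar q)-\xi'(\bar q)s.
$$
This $\kappa$ satisfies the assumptions of Theorem \ref{PF}, and $\kappa(s)>0$ for $s\neq0$.

\begin{lemma}\label{band}
We have $\liminf_NN^{-1}\e\max_{\cY}J_N\geq\cE_j-C\eta^{1/3}$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{PF} with $Z=Z_j$, and with $\mathcal{A}_z$ the support of $Y$ given $Z_j=z$. Put $\Delta=q_{j+1}-q_j$, $\lambda=\e Y^2$, $b_t=\e[Y|\cF_{q_j+t}]$ and $B_t'=B_{q_j+t}-B_{q_j}$. Given $T$ and $\zeta$, let $dW_t=\beta\kappa''\zeta b_tdt+\sqrt{\kappa''}dB_t'$ with $W_0=0$. We argue as in Lemma \ref{lem1}$(i)$, keeping only the term $y=Y$ in the terminal condition. This gives
$$
\e\Psi_{Z_j}(0,0)\geq\beta\,\e Y\!\int_0^\Delta\sqrt{\kappa''}dB'+\frac{\beta^2}{2}\int_0^T\kappa''\zeta\,\e b_t^2dt-\frac{\beta^2}{2}\kappa'(T)\lambda+\la V,\nu\ra.
$$
By \eqref{approx}, the first term is at least $\beta(\cE_j-C\sqrt\eta)$. So the functional in \eqref{PF1} is at least
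$$
\beta(\cE_j-C\sqrt\eta)+\la V,\nu\ra-\frac{\beta^2}{2}\kappa(\lambda)+\frac{\beta^2}{2}\Bigl(\int_0^T\kappa''\zeta\,(\e b_t^2-t)dt+\int_\lambda^T(t-\lambda)\kappa''dt\Bigr).
$$
For $t\geq\Delta$ we have $\e b_t^2=\lambda$. Since $0\leq\zeta\leq1$, the part of the first integral over $[\Delta,T]$ and the second integral have a nonnegative sum. For $t\leq\Delta$, \eqref{adm} and \eqref{approx} give
$$
\kappa''(t)(\e b_t^2-t)=(\xi''h)(q_j+t)+O(\eta).
$$
As $\zeta$ is nondecreasing, \eqref{adm} shows that the part over $[0,\Delta]$ is at least $-C\eta$. Therefore, for all $V$,
\begin{align}\label{dual}
F(V)-\la V,\nu\ra+\frac{\beta^2}{2}\kappa(\lambda)\geq\beta(\cE_j-C\sqrt\eta)-C\beta^2\eta.
\end{align}

It remains to impose the empirical law. By \eqref{dual}, for $\delta>0$ the function $F(V)-\la V,\nu\ra+\delta|V|^2/2$ has a minimizer $V_\delta$, and $\delta|V_\delta|^2$ stays bounded as $\delta\downarrow0$. Hence
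$$
\nu_\delta:=\nabla F(V_\delta)=\nu-\delta V_\delta\to\nu,\qquad\la V_\delta,\nu_\delta\ra\leq\la V_\delta,\nu\ra.
$$
We may restrict the sum in \eqref{FN} for $V=V_\delta$ to those $y$ for which the empirical law of $(x,y)$ lies in any given neighborhood of $\nu_\delta$. This does not change the limit, by the differentiability of $F$, Chernoff's bound and Gaussian concentration. Each such $y$ becomes an element of $\cY$ after changing a fraction $o_\delta(1)$ of its coordinates, and there are at most $(C/\eta)^N$ terms. Using the Lipschitz bound for $J_N$, we get
$$
F(V_\delta)\leq\log\frac C\eta+\beta\liminf_{N\to\infty}\frac1N\e\max_{\cY}J_N-\frac{\beta^2}{2}\kappa(\lambda)+\la V_\delta,\nu_\delta\ra+o_\delta(1).
$$
Combine this with \eqref{dual}, let $\delta\downarrow0$, and take $\beta=\eta^{-1/2}$.
\end{proof}

Next we show that there are many nearly orthogonal near maximizers. The argument follows \cite{Cha}, with permutation symmetry in place of sign symmetry.

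\begin{lemma}\label{peaks}
Let $n\geq1$ and $\delta>0$. With probability tending to one, there exist $y^1,\ldots,y^n\in\cY$ such that $J_N(y^i)\geq\e\max_{\cY}J_N-\delta N$ for all $i$ and $|R(y^i,y^{i'})|\leq\delta$ for all $i\neq i'$.
\end{lemma}

\begin{proof}
Write $J_N(y)=g\cdot\phi(y)$ for a standard Gaussian vector $g$, and let $f(g)=\beta^{-1}\log\sum_{\cY}e^{\beta J_N}$. Let $g,g'$ have correlation $t$, and sample $y,y'$ from the corresponding Gibbs measures. The Hermite expansion of $\nabla f$ gives
\begin{align}\label{herm}
N\e\kappa(R(y,y'))=\e\,\nabla f(g)\cdot\nabla f(g')=\sum_{d\geq0}\frac{t^d}{d!}\bigl|\e\nabla^{d+1}f\bigr|^2.
\end{align}
The tensor $\nabla^{d+1}f$ is a linear combination of Gibbs averages of products $\phi(y^{i_0})\otimes\cdots\otimes\phi(y^{i_d})$ of replicas, with coefficients depending only on $d$ and $\beta$. Expand the squared norm of the mean of each product using two independent disorders. H\"older's inequality then gives
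$$
\bigl|\e\nabla^{d+1}f\bigr|^2\leq C_{d,\beta}\,\e\bigl(N\kappa(R(\hat y,\hat y'))\bigr)^{d+1},
$$
where $\hat y,\hat y'$ are independent samples from the averaged Gibbs measure.

The permutations of sites that fix $x$ preserve the law of $J_N$ and act transitively on $\cY$. So $\hat y,\hat y'$ are uniform on $\cY$. Their overlap has mean zero, and it is subgaussian on the scale $N^{-1/2}$ by the bounded difference inequality for random permutations. Since $\kappa(s)\leq Cs^2$ on $[-1,1]$, each term of \eqref{herm} is bounded in $N$. At $t=1$ the whole series is at most $N\kappa(1)$. It follows that for fixed $t<1$ the series is $o(N)$, so $R(y,y')\to0$ in probability.

Now let $g^i=\sqrt tg+\sqrt{1-t}\hat g^i$ with independent copies $\hat g^i$ of $g$, and sample $y^i$ from the Gibbs measure of $g^i$. The overlaps of these samples tend to zero. With probability tending to one, $y^i$ maximizes $g^i\cdot\phi$ over $\cY$ up to $2N\beta^{-1}\log(C/\eta)$, and $\max_{\cY}|(g^i-g)\cdot\phi|\leq CN\sqrt{1-t}$. Taking $\beta$ large and $t$ close to $1$, and using the concentration of the maximum, completes the proof.
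\end{proof}

\begin{proposition}\label{step}
Let $n_0\geq1$. There exists $K$ such that the following holds with probability at least $1-Ke^{-N/K}$. For every $x\in\mathcal{X}_j$ there are $y^1,\ldots,y^{n_0}\in\cY(x)$ with $|R(y^i,y^{i'})|\leq1/n_0$ for $i\neq i'$ and
$$
H_N(\bar x+y^i)-H_N(x)\geq N(\cE_j-C\eta^{1/3}),\qquad1\leq i\leq n_0.
$$
\end{proposition}

\begin{proof}
Let $\delta\leq\min(\eta,1/n_0)$. Let $\Lambda(x)$ be the maximum of
\begin{align}\label{avg}
\frac1n\sum_{i=1}^n\bigl(H_N(\bar x+y^i)-H_N(\bar x)\bigr)
\end{align}
over $n$-tuples in $\cY(x)$ with pairwise overlaps in $[-\delta,\delta]$. We remove the linear field by Jensen's inequality and apply Lemmas \ref{band} and \ref{peaks}. This gives $\e\Lambda(x)\geq N(\cE_j-C\eta^{1/3})$ for large $N$. Each average \eqref{avg} has variance at most $CN(n^{-1}+\delta)$, so
$$
\p\bigl(\Lambda(x)\leq\e\Lambda(x)-\eta N\bigr)\leq\exp\Bigl(-\frac{\eta^2N}{C(n^{-1}+\delta)}\Bigr).
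$$
The law of $\Lambda(x)$ does not depend on $x$, and $|\mathcal{X}_j|\leq(C/\eta)^N$. For $n$ large and $\delta$ small, we can thus take a union bound over $x$. On the event \eqref{lip}, every term of \eqref{avg} is at most $CN$ in absolute value. Hence at least $\eta n/C$ terms exceed the average minus $\eta N$, and this number is at least $n_0$ for large $n$. Finally, $|H_N(\bar x)-H_N(x)|\leq C\eta N$ by \eqref{approx}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
We work on the event that Proposition \ref{step} holds for all $0\leq j\leq k$, with $n_0>4m^{k+1}/\eta^2$. We build a rooted tree whose nodes of generation $j$ lie in $\mathcal{X}_j$. The root is $0$ and has one child. Each node of generations $1,\ldots,k$ has $m$ children. The leaves lie in $\Sigma_N$ and are indexed by $[m]^k$.

The nodes are chosen one at a time, parents before children. Suppose that we need a child of $x$, and let $y^1,\ldots,y^{n_0}$ be given by Proposition \ref{step}. Their overlap matrix has operator norm at most $2$, so $\sum_iR(y^i,w)^2\leq2$ whenever $\|w\|\leq1$. Fewer than $2m^{k+1}$ nodes have been chosen so far. Therefore some $y^i$ satisfies $|R(y^i,w)|\leq\eta$ for all these nodes $w$, and we take $\bar x+y^i$ as the child.

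Given two distinct nodes, replace the one chosen later by its parent. By \eqref{approx}, this changes their overlap by at most $3\eta$. Start from two leaves whose indices first differ in coordinate $j$. After at most $2k$ replacements, both have become their last common ancestor. This node has generation $j$ and squared norm $\e Z_j^2=q_j+O(\eta)$. So the two leaves have overlap $q_j+O(\eta)$. Summing the energy increments along a branch, every leaf satisfies
$$
H_N(\sigma^\alpha)\geq N(\cE(a)-C\eta^{1/3})\geq N(P_k-C\eta^{1/3}).
$$
Taking $\eta$ small proves the theorem for $N\in D\mathbb{N}$.

For general $N$, use the first $N'=D\lfloor N/D\rfloor$ sites and set the remaining spins to $1$. On the first $N'$ sites, each homogeneous part of $H_N$ is $1+O(1/N)$ times that of $H_{N'}$. By \eqref{lip} for these parts, the overlaps and the normalized energies change by $o(1)$.
\end{proof}

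\section{Control of the drops}

We return to the minimizers $\gamma_M$ on $\mathcal{V}_k^M$. Since $\cP(\gamma_M)\leq\cP(0)$, \eqref{coer} gives
\begin{align}\label{mass}
\int_0^1(1-t)\xi''(t)\gamma_M(t)dt\leq C.
\end{align}
In this section the constants do not depend on $M$. Our goal is the following estimate.

\begin{proposition}\label{drops}
Assume that $k\geq1$ and $P_k<P_{k-1}$. There exist $q_*,c>0$ such that for all large $M$:
\begin{itemize}
\item[$(i)$] $\gamma_M$ has exactly $k$ drops, and they lie in $[q_*,1-q_*]$;
\item[$(ii)$] for each $t<1$, $\gamma_M$ is bounded on $[0,t]$ uniformly in $M$;
\item[$(iii)$] $\gamma_M(q)\geq c$ at every drop $q$.
\end{itemize}
\end{proposition}

The most delicate case in $(ii)$ is a short and very high plateau just before a drop. There the solution of \eqref{pde} may develop shocks, and (R) gives no uniform bound. We treat this case first.

\begin{lemma}[No spikes]\label{spike}
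Fix $K,s_0,\ell_0,\ell_1>0$. Let $\gamma\geq0$ be bounded and equal to a constant $L$ on $[s,q)$, where $s_0\leq s<q<1$. Put $\tau^2=\xi'(q)-\xi'(s)$. Assume that $\ell_0\leq L\tau^2\leq\ell_1$, that $|\Phi_{xx}(q,\cdot)|$ and $|\Phi_{xxx}(q,\cdot)|$ are at most $K$, and that
$$
h(s)=h(q)=0,\qquad h'(s)\leq0,\qquad h'(q)\leq0.
$$
Then $L$ is bounded in terms of $\xi,K,s_0,\ell_0,\ell_1$.
\end{lemma}

\begin{proof}
Suppose that $L\to\infty$ along a sequence of examples. Then $\tau\to0$ and $q-s\to0$. Set
$$
f=\Phi_x(q,\cdot),\qquad W=\mathrm{Var}(a_q|\cF_s),\qquad\bar u=\e[u_q|\cF_s].
$$
Since $h(s)=h(q)$, we have $\e W=q-s$. By \eqref{ito},
\begin{align}\label{jump}
\e(u_s-\bar u)=L\,\e W=L(q-s)\geq\ell_0/\xi''(1).
\end{align}
We will contradict this by showing that $u_s-\bar u\to0$ in $L^2$.

By the Cole-Hopf formula, given $X_s=x$, the variable $X_q$ has density proportional to
$$
\exp\Bigl(L\Phi(q,y)-\frac{(y-x)^2}{2\tau^2}\Bigr).
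$$
Differentiating $\Phi_x(s,x)=\e[f(X_q)|X_s=x]$ in $x$ yields
\begin{align}\label{cov}
\mathrm{Cov}(f(X_q),X_q|\cF_s)=\tau^2u_s.
\end{align}
As $f$ is nondecreasing and $K$-Lipschitz, it follows that
\begin{align}\label{crude}
W\leq K\tau^2u_s.
\end{align}
Let $\mu=\e[X_q|X_s=x]$ and $w(x)=\tau^{-1}(\Phi_x(s,x+\tau)-\Phi_x(s,x-\tau))$. The same density gives
$$
\log\e\bigl[e^{\pm(X_q-\mu)/\tau}\big|X_s=x\bigr]=\frac12+L\bigl(\Phi(s,x\pm\tau)-\Phi(s,x)\mp\tau\Phi_x(s,x)\bigr)\leq\frac12+\ell_1w(x).
$$
Fix $A>0$. On the event $w(X_s)\leq A$, each conditional moment of $(X_q-\mu)/\tau$ is therefore $O_A(1)$. Expanding $f$ around $\mu$ and using \eqref{cov}, we get on this event
\begin{align}\label{fine}
W=f'(\mu)\,\mathrm{Cov}(f(X_q),X_q|\cF_s)+O_A(\tau^3)=\tau^2u_s\bar u+O_A(\tau^3).
\end{align}

To bound the probability of the complement, we claim that $X_s$ has density at most $(2\pi\xi'(s))^{-1/2}$. On $[0,s]$, write the noise as $\xi'(t)g/\sqrt{\xi'(s)}$ plus an independent bridge, with $g$ standard Gaussian. The drift of $X$ is nondecreasing in $x$. So for a fixed bridge we have $\partial X_s/\partial g\geq\sqrt{\xi'(s)}$, which proves the claim. Since $w\geq0$ and $\int w\,dx\leq4$, we obtain $\p(w(X_s)>A)\leq C/A$.

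By \eqref{hder}, the assumptions on $h'$ imply
\begin{align}\label{AT}
\xi''(q)\e u_s^2\leq1+o(1),\qquad\xi''(q)\e\bar u^2\leq1.
\end{align}
Combining \eqref{crude}, \eqref{fine} and the Cauchy-Schwarz inequality,
$$
q-s=\e W\leq\tau^2\bigl(\e u_s\bar u+CA^{-1/2}+O_A(\tau)\bigr).
$$
Here $\tau^2\leq\xi''(q)(q-s)$ and $A$ is arbitrary. Hence $\xi''(q)\e u_s\bar u\geq1-o(1)$. Together with \eqref{AT}, this gives $\e(u_s-\bar u)^2\to0$, contradicting \eqref{jump}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{drops}]
Write $\gamma=\gamma_M$. We prove the three statements in order.

{\bf Step 1: location.} For large $M$, the difference $P_{k-1}-\cP(\gamma)$ is bounded below by a positive constant. So $\gamma$ has exactly $k$ drops $q_1<\cdots<q_k$. Since $\gamma1_{[q_1,1)}\in\cU_{k-1}$, the monotonicity of $\Phi_\gamma$ and \eqref{mass} give
$$
P_{k-1}\leq\cP(\gamma)+\frac12\int_0^{q_1}t\xi''\gamma\,dt\leq\cP(\gamma)+\frac{Cq_1}{1-q_1}.
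$$
Thus $q_1$ stays away from $0$.

Next, let $\theta>0$ and take $m$ so large that Proposition \ref{RSB} applies to $\gamma+\theta$. Theorem \ref{thm1} provides a tree with $k-1$ levels, overlaps arbitrarily close to $q_1/q_k,\ldots,q_{k-1}/q_k$, and energies at least $N(P_{k-1}-\theta)$. If $k=1$, we use a single maximizer of $H_N$ instead. Replace each leaf by $m$ copies, in which the spins are flipped independently with probability $(1-\sqrt{q_k})/2$. For any $\varepsilon>0$, with high probability this produces an $(m,\mathbf{q},\varepsilon)$-tree. By \eqref{lip}, the energies decrease by at most $CN\sqrt{1-q_k}$. Applying Proposition \ref{RSB} and letting $\theta\downarrow0$, we get
$$
P_{k-1}\leq\cP(\gamma)+C\sqrt{1-q_k}.
$$
So $q_k$ stays away from $1$, and $(i)$ follows.

{\bf Step 2: upper bound.} On the last piece, monotonicity and \eqref{mass} give $\gamma(t)\leq C(1-t)^{-2}$. We continue by backward induction over the pieces. Let $[l,q)$ be a piece ending at a drop, and assume that $\gamma\leq C$ on $[q,1-q_*/4]$. It suffices to bound $L=\gamma(q-)$. By (R), the second and third derivatives of $\Phi(q,\cdot)$ are bounded by some $K$ independent of $M$. Proposition \ref{opt}, applied to the next piece, gives $h(q)=0$ and $h'(q)\leq0$.

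We will use the following observation. Suppose that some $t\in[q_*/2,q]$ satisfies
\begin{align}\label{test}
h'(t)=0,\qquad\e v_t^2\leq C,\qquad\xi'''(t)\e u_t^2+\xi''(t)^2\bigl(\e v_t^2-2L\e u_t^3\bigr)\geq0.
\end{align}
Then $\e u_t^2=1/\xi''(t)$ and $\e u_t^3\geq\xi''(t)^{-3/2}$, so $L$ is bounded.

Let $s=\sup(S\cap[l,q))$. If $s=q$, then the zeros of $h$ accumulate at $q$ from the left, and so do those of $h'$. Hence $h'(q)=0$, and the limit $h''(q-)$, which exists by \eqref{hder}, is zero. So \eqref{test} holds with $t=q$.

Now let $s<q$. Then $\gamma=L$ on $[s,q)$, $h(s)=0$ and $h'(s)\leq0$. If $s<q_*/2$, then \eqref{mass} bounds $L$, so assume that $s\geq q_*/2$. By \eqref{mass}, $\ell:=L(\xi'(q)-\xi'(s))\leq C$. If $\ell\geq1/(2K)$, then Lemma \ref{spike} applies.

Suppose that $\ell<1/(2K)$. By \eqref{ito} for the diffusion started at an arbitrary point, $U(t)=\sup_x\Phi_{xx}(t,x)$ satisfies $U(t)\leq K+L\int_t^q\xi''U^2$. Hence $U\leq2K$ on $[s,q]$. The drift of $v_t$ is $-3\xi''\gamma u_tv_t$, so $|\Phi_{xxx}|\leq Ke^3$ on $[s,q]$. If $h'(s)=0$ and $h''(s+)\geq0$, then \eqref{test} holds with $t=s$. Otherwise $h'<0$ immediately to the right of $s$. Since $h(s)=h(q)$, the function $h'$ then has a first zero $t\in(s,q)$, and \eqref{test} holds there. This proves $(ii)$.

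{\bf Step 3: lower bound.} Let $[l,r)$ be a piece starting at a drop, and suppose that $\gamma(l)<c$ for a small $c\in(0,1)$. Let $s=\sup\{t\in[l,r):\gamma(t)<c\}$. As in the proof of Proposition \ref{opt}$(iii)$, $s\in S$. Therefore
\begin{align}\label{pos}
h(l)=h(s)=0,\qquad\int_t^s\xi''h\geq0\quad\mbox{for }t\in[l,s].
\end{align}
Assume first that $s\leq1-q_*/2$. By $(ii)$ and (R), $u_t\leq C$ on $[l,s]$. Then \eqref{hder} gives $h''\geq(\xi'''(q_*)-Cc)\e u_t^2>0$ for small $c$. So $h<0$ on $(l,s)$, contradicting \eqref{pos}.

Assume now that $s>1-q_*/2$, so that $s-l\geq q_*/2$. By \eqref{pos}, there are points $t'\uparrow s$ with $h'(t')\leq0$. For $l\leq t<t'$, \eqref{ito} gives
$$
0\leq u_t\leq\e[u_{t'}|\cF_t]+c\,\e[a_{t'}^2-a_t^2|\cF_t]\leq\e[u_{t'}|\cF_t]+c.
$$
Hence $\|u_t\|_{L^2}\leq\xi''(s)^{-1/2}+c$ on $[l,s)$, and
$$
0=\int_l^sh'\,dt\leq Cc-\int_l^s\Bigl(1-\frac{\xi''(t)}{\xi''(s)}\Bigr)dt\leq Cc-\frac{\xi'''(q_*)q_*^2}{8\xi''(1)}.
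$$
This is impossible for small $c$, and $(iii)$ follows.
\end{proof}

\section{Establishing the thresholds}

\subsection{Saturation at finite $m$}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
We use induction on $k$. For $k=0$, a tree is a single configuration. The statement then holds with $m_0=2$, by $P_0=\OPT$ and Gaussian concentration.

Let $k\geq1$. If $P_k=P_{k-1}$, take $m_k=m_{k-1}$. Indeed, fixing the last coordinate of $\alpha$ turns a tree with overlaps $(q_1,\ldots,q_k)$ into one with overlaps $(q_1,\ldots,q_{k-1})$. So a forbidden pattern stays forbidden when a level is added.

If $P_k<P_{k-1}$, then Proposition \ref{drops} gives an integer $m_k\geq2$ such that $\gamma_M(q-)\leq m_k\gamma_M(q)$ at all $k$ drops, for all large $M$. Given $E>P_k$, choose a large $M$ with $\cP(\gamma_M)<E$. Apply Proposition \ref{RSB} with $\mathbf{q}$ the vector of drops of $\gamma_M$.

In both cases $E_{k,m}\leq P_k$ for $m\geq m_k$. The reverse inequality follows from Theorem \ref{thm1}.
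\end{proof}

\subsection{Strict hierarchy}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Suppose that $P_{k+1}=P_k$ for some $k\geq0$, and take the smallest such $k$. Let $a^M$ and $h_M$ correspond to the minimizer $\gamma_M$ on $\mathcal{V}_k^M$. The functions $\gamma_M$ are uniformly bounded on compact subsets of $[0,1)$. This follows from \eqref{mass} and monotonicity if $k=0$, and from Proposition \ref{drops} if $k\geq1$.

Fix $0\leq s<t<1$. For $\theta\in(0,1)$, the function $\tilde\gamma=\gamma_M+\theta1_{[s,t)}$ belongs to $\cU_{k+1}$. By \eqref{diff} and (R), we have $|\tilde\Phi-\Phi|\leq C\theta$ and $|\tilde\Phi_x-\Phi_x|\leq C\sqrt\theta$ on $[0,t]\times\mathbb{R}$. By Gr\"onwall's inequality, $|\tilde X-X|\leq C\sqrt\theta$ on $[0,t]$. Hence \eqref{diff} gives, uniformly in $M$,
$$
P_{k+1}\leq\cP(\tilde\gamma)\leq\cP(\gamma_M)+\frac\theta2\int_s^t\xi''h_M+C\theta^{3/2}.
$$
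Letting $M\to\infty$ and then $\theta\downarrow0$, we obtain
\begin{align}\label{hpos}
\liminf_{M\to\infty}\int_s^t\xi''h_M\geq0.
\end{align}

Suppose first that $k=0$. Comparing $\gamma_M$ with $(1-\theta)\gamma_M$ gives $\int_0^1\xi''\gamma_Mh_M\leq0$. So $\cE(a^M)\geq\cP(\gamma_M)\geq P_0$ by Lemma \ref{lem1}$(i)$. Let $\gamma\geq0$ be a step function that vanishes near $1$. Lemma \ref{lem1}$(i)$ with $b=a^M$, together with \eqref{hpos}, gives $\cP(\gamma)\geq P_0$. By density, $\ALG=\OPT$, contrary to our assumption.

Now suppose that $k\geq1$, so that $P_k<P_{k-1}\leq P_0$. Let $t_1=1-q_*/2$. By (R) and It\^o's formula, the functions $h_M$, $\e u_t^2$, $\e v_t^2$ and $\e u_t^3$ are bounded and Lipschitz on $[0,t_1]$, uniformly in $M$. Along a subsequence they converge uniformly, to $h,A_1,A_2,A_3$ say. We may also assume that the drops converge and that $\gamma_M\to\gamma$ almost everywhere on $[0,t_1]$.

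By \eqref{hpos}, $h\geq0$. On the other hand, the left endpoint of every piece belongs to $S$. So Proposition \ref{opt}$(ii)$ gives $\int_l^t\xi''h_M\leq0$ for $t\in[l,r]$. Summing over the pieces yields $\int_0^{t_1}\xi''h\leq0$. Thus $h\equiv0$ on $[0,t_1]$. Passing to the limit in the integrated form of \eqref{hder}, we get $\xi''A_1=1$, hence $A_3\geq A_1^{3/2}>0$, and
$$
\gamma=\frac{\xi'''A_1+(\xi'')^2A_2}{2(\xi'')^2A_3}\quad\mbox{almost everywhere on }(0,t_1).
$$
So $\gamma$ has a continuous version on $(0,t_1)$. This version is nondecreasing between the finitely many limits of drops, and therefore on all of $(0,t_1)$.

Pick $t_2\in(1-q_*,t_1)$ with $\gamma_M(t_2)\to\gamma(t_2)$, and replace $\gamma_M$ on $[0,t_2)$ by $\min(\gamma,\gamma_M(t_2))$. The new function belongs to $\cU_0$, and its $L^1$ distance from $\gamma_M$ tends to zero. Hence $P_0\leq P_k$, a contradiction.

The sequence $(P_k)$ is therefore strictly decreasing, and its limit is $\ALG$.
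\end{proof}

\end{document}
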